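\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[centering,totalwidth=390pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal A}
\newcommand{\Cs}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathsf d}
\newcommand{\Kl}{\mathcal K\mathrm l}
\newcommand{\kmod}{k\text{-}\mathcal M\mathrm{od}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title[Cartesian differential categories by extension of scalars]{Cartesian differential categories\\by extension of scalars}
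\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Garner and Lemay that every
  small cartesian differential category, over any commutative rig $k$,
  embeds fully into the co-Kleisli category of a model of
  intuitionistic differential linear logic. We adjoin square-zero
  scalars to the given category and apply the ordinary Yoneda
  embedding. The modality comes from a free--forgetful adjunction, and
  each of its differential axioms is obtained by comparing
  coefficients in a single equation. No Fa\`a di Bruno formula and no
  enriched category theory is needed. The same extension of scalars
  gives a short proof of Garner and Lemay's other main theorem, which
  identifies cartesian differential categories with certain skew
  enriched categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

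Blute, Cockett and Seely have axiomatised differentiation in two ways.
A \emph{cartesian differential category}~\cite{BCS09} is a category of
smooth maps, in which each $f \colon A \to B$ has a derivative
$\D f \colon A \times A \to B$. A \emph{differential
modality}~\cite{BCS06} is a comonad $!$ on a monoidal category of
linear maps, with enough structure to make its co-Kleisli category
$\Kl(!)$ a cartesian differential category. Garner and
Lemay~\cite[Theorem~8.7]{GL} proved that the second notion accounts
for all small instances of the first. This is their \emph{embedding
theorem}, and our main purpose is to give a simpler proof of it. As in
their paper, scalars come from an arbitrary commutative rig $k$.

\begin{Thm*}
  For each small cartesian differential category $\A$, there are a
  symmetric monoidal closed $k$-linear category with finite
  biproducts, a monoidal differential modality $!$ on it, and a full
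  structure-preserving embedding $\A \to \Kl(!)$.
\end{Thm*}

In~\cite{GL} this is deduced from an \emph{enrichment
theorem}~\cite[Theorem~6.4]{GL}, which we also reprove. It concerns an
explicit monoidal comonad $Q$ on the category of $k$-modules, and the
skew monoidal category $\kmod^Q$ with tensor product $M \otimes QN$.

\begin{Thm*}
  Cartesian differential categories correspond bijectively to
  $\kmod^Q$-enriched categories with finite products, and the
  correspondence identifies the linear maps on the two sides.
\end{Thm*}

The original route to the embedding has four stages. One first
re-axiomatises cartesian differential categories by higher
derivatives, using the comonadicity of the Fa\`a di Bruno
construction~\cite{CS}. One then matches the new axioms with the
formulae for $Q$, develops presheaves over a skew monoidal base, and
finally lifts $Q$ to these presheaves. The last stage needs the
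further fact that $Q$ is itself a monoidal differential modality, for
which see also~\cite{GL25}.

Our proof of the embedding theorem uses none of these stages. For each
algebra $W = k[t_1, \dots, t_n]/(t_1^2, \dots, t_n^2)$, we extend the
composition of $\A$ to the modules $W \otimes \A(X,Y)$, in such a way
that
\[
  f \circ (x + tv) = fx + t\,\D f(x,v).
\]
Only first and second derivatives have to be computed for this. The
resulting categories fit together into one category, on which the
algebras $W$ form a presheaf of rigs $R$. Our model consists of the
$R$-modules which satisfy the Kock--Lawvere axiom, and $!M$ is the
free such module on the underlying presheaf of $M$. We never need a
formula for it. If $x \mapsto [x]$ is the insertion of generators,
then the equation
\[
  [x + tv] = [x] + t\,\dd([x] \otimes v)
\]
defines the deriving transformation $\dd$, and yields each of its
axioms in a line or two. Beyond textbook category theory and the facts
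needed to state the theorem, we quote only Benton's result that a
linear--non-linear adjunction induces a model of linear
logic~\cite{Benton}, which does not involve differentiation.

The ingredients have well-known sources. Kock--Lawvere modules and
their calculus belong to synthetic differential geometry~\cite{Kock},
and our site imitates Dubuc's~\cite{Dubuc}. The tangent functor and
its monad structure are treated in~\cite{CC}, and iterated tangent
functors are viewed as extensions of scalars in~\cite{BS}. Obtaining
$\dd$ by differentiating a universal non-linear map is the method
of~\cite{BCS15}. Two earlier works are particularly close.
Garner~\cite{Garner} embeds tangent categories into representable
ones, using enriched presheaves and Leung's coherence
theorem~\cite{Leung}. Our Lemma~\ref{lem:natural} is an elementary
relative of the generation step in Leung's theorem; the hard step,
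well-definedness, does not arise for us, since our algebra maps act by
matrices. MacAdam, Gallagher and Lucyshyn-Wright~\cite{MGL} consider
rigs of scalars and the Kock--Lawvere axiom in tangent categories. To
our recollection, the plan of obtaining a differential modality, and
so an embedding, from Kock--Lawvere modules goes back to these
authors, and we claim no priority for it, though we know of no written
proof along those lines. Our contribution is a complete and elementary
argument for both theorems, independent of the theory of tangent
categories.

The paper is arranged as follows. Section~\ref{sec:background} fixes
the definitions, and Section~\ref{sec:scalars} constructs the
extension of scalars. Section~\ref{sec:embedding} proves the embedding
theorem, and Section~\ref{sec:enrichment} the enrichment theorem.
Neither of the last two sections depends on the other.

\section{Cartesian differential categories and differential modalities}
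\label{sec:background}

This section contains only background, with the conventions
of~\cite{GL}.

\subsection{Cartesian differential categories}

A category $\A$ is \emph{left-$k$-linear} if its hom-sets are
$k$-modules and precomposition is $k$-linear. It is \emph{cartesian}
left-$k$-linear if it also has finite products for which the
bijections $\A(X, A \times B) \to \A(X,A) \oplus \A(X,B)$ are
$k$-linear. We always regard products as chosen.

\begin{Defn}\label{def:cdc}
  A \emph{cartesian differential category} is a cartesian
  left-$k$-linear category with operators
  $\D \colon \A(A,B) \to \A(A \times A, B)$ satisfying:
  \begin{enumerate}[(i)]
  \item $\D f$ is $k$-linear in $f$;
  \item $\D f(x,v)$ is $k$-linear in $v$;
  \item $\D \pi_i = \pi_i \pi_1$ for the binary projections $\pi_0, \pi_1$;
  \item $\D 1_A = \pi_1$;
  \item $\D(gf) = \D g(f\pi_0, \D f)$;
  \item $\D\D f(x,u,0,w) = \D f(x,w)$;
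  \item $\D\D f(x,u,v,0) = \D\D f(x,v,u,0)$.
  \end{enumerate}
  Here $x,u,v,w$ are arbitrary maps $X \to A$. We call $f$
  \emph{$\D$-linear} if $\D f = f\pi_1$. A functor is
  \emph{structure-preserving} if it is $k$-linear on homs and
  preserves finite products and $\D$.
\end{Defn}

Axioms (iii) and (v) give $\D(f,g) = (\D f, \D g)$. So the $\D$-linear
maps, which include identities and projections, are closed under
pairing as well as under composition and linear combination.

\subsection{Differential modalities}

Let $(\V, \otimes, I)$ be a symmetric monoidal category with symmetry
$\sigma$. A \emph{monoidal coalgebra modality} on $\V$ is a symmetric
monoidal comonad $(!, \varepsilon, \delta)$ with natural cocommutative
comonoid structures $e \colon {!}M \to I$ and
$\Delta \colon {!}M \to {!}M \otimes {!}M$, such that $e$ and $\Delta$
are maps of $!$-coalgebras, while $\delta$ and the monoidal constraints
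are maps of comonoids. The standard source of these is the following
result~\cite[Theorem~3]{Benton}; its hypotheses make the adjunction
symmetric monoidal by~\cite{Kelly}.

\begin{Prop}[Benton]\label{prop:benton}
  Let $\E$ be cartesian closed, let $\V$ be symmetric monoidal closed,
  and let $F \colon \E \to \V$ be strong symmetric monoidal with right
  adjoint $U$. Then $FU$ is a monoidal coalgebra modality, where $e$
  and $\Delta$ are obtained by applying $F$ to $UM \to 1$ and to the
  diagonal of $UM$.
\end{Prop}

Now suppose that $\V$ is \emph{$k$-linear}: its hom-sets are
$k$-modules, and composition and tensor product of maps are bilinear.

\begin{Defn}
  A \emph{monoidal differential modality} is a monoidal coalgebra
  modality with a natural \emph{deriving transformation}
  $\dd \colon {!}M \otimes M \to {!}M$ satisfying
  \begin{align*}
    \varepsilon\dd &= e \otimes 1 && \text{(linear rule),}\\
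    \Delta\dd &= \bigl(1 \otimes \dd + (\dd \otimes 1)(1 \otimes \sigma)\bigr)(\Delta \otimes 1) && \text{(product rule),}\\
    \delta\dd &= \dd(\delta \otimes \dd)(\Delta \otimes 1) && \text{(chain rule),}\\
    \dd(\dd \otimes 1) &= \dd(\dd \otimes 1)(1 \otimes \sigma) && \text{(interchange rule).}
  \end{align*}
\end{Defn}

If $\V$ has finite biproducts, then $\Kl(!)$ is a cartesian
differential category~\cite[\S3.2]{BCS09}. Its products and
$k$-module structures come from $\V$, and the derivative of
$f \colon {!}M \to N$ is
\begin{equation}\label{eq:kleisli}
  {!}(M \times M) \xrightarrow{({!}\pi_0 \otimes {!}\pi_1)\Delta}
  {!}M \otimes {!}M \xrightarrow{1 \otimes \varepsilon}
  {!}M \otimes M \xrightarrow{\dd} {!}M \xrightarrow{f} N.
\end{equation}
If $\V$ is also closed, then $\Kl(!)$ is a cartesian closed
differential category~\cite[Theorem~4.4.2]{BCS15}.

\section{Extension of scalars}
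\label{sec:scalars}

In this section we adjoin square-zero scalars to a cartesian
differential category. Both theorems rest on this construction.

\subsection{Algebras of infinitesimals}

Let $W_n$ be the commutative $k$-algebra generated by
$t_1, \dots, t_n$ subject to $t_i^2 = 0$. As a $k$-module it is free
on the monomials $t^I = \prod_{i \in I} t_i$ for
$I \subseteq \{1, \dots, n\}$.

\begin{Defn}
  An \emph{infinitesimal} of $W_n$ is an element which is either $0$
  or of the form $\lambda t^I$ with $\lambda \in k$ and
  $I \neq \emptyset$. The category $\W$ has the $W_n$ as objects, and
  as maps the $k$-algebra homomorphisms which preserve infinitesimals.
\end{Defn}

Infinitesimals square to zero, and are closed under products and
scalar multiples. So a map $W_n \to W$ of $\W$ is just a substitution
of arbitrary infinitesimals of $W$ for $t_1, \dots, t_n$. In
particular, $W_0 = k$ is initial, and $W_n \otimes W_m = W_{n+m}$ is a
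coproduct. We write $W[t]$ for $W \otimes W_1$, where $t$ is the new
variable.

For a $k$-module $M$ we write $WM$ for $W \otimes M$. Each of its
elements is uniquely a sum $\sum_I t^I x_I$ with \emph{coefficients}
$x_I \in M$, and we identify $M \subseteq WM \subseteq W[t]M$. A
$k$-linear map $W \to W'$ or $M \to N$ induces a map $WM \to W'M$ or
$WM \to WN$, which we denote by the same letter.

\begin{Defn}\label{def:family}
  A \emph{$\W$-family} $\A$ consists of objects, $k$-modules
  $\A(X,Y)$, elements $1_X \in \A(X,X)$ and, for each $W \in \W$,
  operations
  \[
    \circ \colon W\A(Y,Z) \times W\A(X,Y) \to W\A(X,Z).
  \]
  These must be associative with identities $1_X$, be $W$-linear in
  the first argument, and satisfy
  $\phi(g \circ x) = \phi g \circ \phi x$ for each map $\phi$ of $\W$.
  We write $\A_W$ for the category with homs $W\A(X,Y)$. A map $g$ of
  $\A_k$ is \emph{linear} if $g \circ (\thg)$ is $W$-linear in every
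  $\A_W$. The family is \emph{cartesian} if $\A_k$ has finite products
  with linear projections.
\end{Defn}

In a cartesian family the projections act coefficientwise. So the
products of $\A_k$ are also products in each $\A_W$, and pairing there
is coefficientwise and $W$-linear.

\subsection{The family of a cartesian differential category}

Let $\A$ be a cartesian differential category. By (i), (iv) and (v),
the formulae $TA = A \times A$ and $Tf = (f\pi_0, \D f)$ define a
functor $T \colon \A \to \A$ which is $k$-linear on homs. It sends a
$\D$-linear map $f$ to the $\D$-linear map $f \times f$. Writing
$(x,v)$ as $x + tv$ identifies $\A(X,TA)$ with $W_1\A(X,A)$. By
iteration we identify
\begin{equation}\label{eq:identify}
  \A(X, T^nA) = W_n\A(X,A),
\end{equation}
$k$-linearly and naturally in $X$, with the outermost $T$
corresponding to $t_1$. By the Yoneda lemma, each $k$-linear
$\phi \colon W_n \to W_m$ now acts by postcomposition with a unique
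map $\phi_A \colon T^nA \to T^mA$, and
$(\psi\phi)_A = \psi_A\phi_A$. The components of $\phi_A$ are linear
combinations of projections, so $\phi_A$ is $\D$-linear. This gives
the first of the following equations, and the second holds by
definition:
\begin{equation}\label{eq:whisker}
  T(\phi_A) = (W_1 \otimes \phi)_A, \qquad
  \phi_{TA} = (\phi \otimes W_1)_A.
\end{equation}

\begin{Lemma}\label{lem:natural}
  If $\phi \colon W_n \to W_m$ is a map of $\W$, then
  $\phi_A \colon T^nA \to T^mA$ is natural in $A$.
\end{Lemma}

\begin{proof}
  The maps $\phi$ with this property are closed under composition, and
  so, by~\eqref{eq:whisker}, under tensor product. They include the
  following six, listed with their actions:
  \[
    \begin{array}{ll@{\qquad}ll}
      k \to W_1 \colon & x \mapsto (x,0), &
      t \mapsto t_1t_2 \colon & (x,w) \mapsto (x,0,0,w),\\[2pt]
      t \mapsto 0 \colon & (x,v) \mapsto x, &
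      t_1, t_2 \mapsto t \colon & (x,u,v,w) \mapsto (x,u+v),\\[2pt]
      t \mapsto \lambda t \colon & (x,v) \mapsto (x,\lambda v), &
      t_1 \leftrightarrow t_2 \colon & (x,u,v,w) \mapsto (x,v,u,w).
    \end{array}
  \]
  Indeed, we have $Tf(x,v) = (fx, \D f(x,v))$ and, using (ii) and (vi)
  in the last entry,
  \[
    T^2f(x,u,v,w) = \bigl(fx,\ \D f(x,u),\ \D f(x,v),\
    \D\D f(x,u,v,0) + \D f(x,w)\bigr).
  \]
  So naturality follows from (vii) for $t_1 \leftrightarrow t_2$, and
  from (ii) for the others.

  These six generate $\W$ under composition and tensor product. To
  obtain a given $\phi$, first treat each variable separately: send
  $t_i$ to $0$ if $\phi t_i = 0$, and otherwise, if
  $\phi t_i = \lambda t^I$, to $\lambda$ times a product of $|I|$ fresh
  variables. This uses $t \mapsto 0$, $t \mapsto \lambda t$ and
  $t \mapsto t_1t_2$. Then send each fresh variable to the appropriate
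  variable of $W_m$. This uses the other three maps, since a function
  between finite sets is a composite of transpositions,
  identifications of two elements, and insertions of one.
\end{proof}

\begin{Prop}\label{prop:family}
  Each cartesian differential category is the category $\A_k$ of a
  cartesian $\W$-family in which, for all $f \colon A \to B$ and
  $x,v \colon X \to A$ in $\A_k$,
  \begin{equation}\label{eq:first-order}
    f \circ (x + tv) = fx + t\,\D f(x,v).
  \end{equation}
\end{Prop}

\begin{proof}
  Let $W = W_n$. We use~\eqref{eq:identify} throughout, and write a
  dot for composition in $\A$. For $g \in \A(Y,Z)$ and
  $x \in W\A(X,Y)$, put $g \circ x = T^ng \cdot x$. This is $k$-linear
  in $g$, and so extends $W$-linearly to $g \in W\A(Y,Z)$.
  Equation~\eqref{eq:first-order} and the law $1 \circ x = x$ are
  immediate. Lemma~\ref{lem:natural} gives
  $\phi(g \circ x) = \phi g \circ \phi x$, and the case
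  $\phi \colon k \to W$ of this gives $g \circ 1 = g$. The projections
  are linear, since they are $k$-linear and
  $T^n\pi_i = \pi_i \times \dots \times \pi_i$.

  For associativity, regard $g = \sum_I t^Ig_I$ as a map
  $Y \to T^nZ$. Then $g_I = (p_I)_Z \cdot g$, where
  $p_I \colon W \to k$ takes the coefficient of $t^I$.
  By~\eqref{eq:whisker}, $W \otimes p_I$ sends the element
  $T^ng \cdot x$ of $(W \otimes W)\A(X,Z)$ to
  $T^ng_I \cdot x = g_I \circ x$. Hence the multiplication
  $\mu \colon W \otimes W \to W$ sends it to
  $\sum_I t^I(g_I \circ x)$; that is,
  $g \circ x = \mu_Z \cdot T^ng \cdot x$. As $\mu$ is a map of $\W$,
  Lemma~\ref{lem:natural} gives, for $h \in \A(Z,Z')$,
  \[
    h \circ (g \circ x) = T^nh \cdot \mu_Z \cdot T^ng \cdot x
    = \mu_{Z'} \cdot T^n(T^nh \cdot g) \cdot x = (h \circ g) \circ x.
  \]
  The outer terms are $W$-linear in $h$, so they agree for all
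  $h \in W\A(Z,Z')$.
\end{proof}

\section{The embedding theorem}
\label{sec:embedding}

In this section, $\A$ is a small cartesian differential category,
extended to a $\W$-family by Proposition~\ref{prop:family}. We build
from it a model of linear logic, equip this with a deriving
transformation, and embed $\A$ in its co-Kleisli category.

\subsection{Euclidean modules}

Let $\Cs$ be the Grothendieck construction of $W \mapsto \A_W$. Its
objects, which we call \emph{stages}, are pairs $(X,W)$ with
$X \in \A$ and $W \in \W$. A map $(X,W) \to (Y,W')$ is a pair
$(x,\phi)$ with $x \in W\A(X,Y)$ and $\phi \colon W' \to W$ in $\W$,
and composition is given by
$(z,\psi)(x,\phi) = (\phi z \circ x, \phi\psi)$. For a stage
$c = (X,W)$, put $c[t] = (X,W[t])$. Since $W[t]$ is a coproduct in
$\W$, and $1$ is terminal in each $\A_W$, we have
\begin{equation}\label{eq:product}
  c[t] = c \times (1,W_1).
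\end{equation}

Let $\E = [\Cs^{\mathrm{op}}, \mathrm{Set}]$. Restriction along the
maps $(1_X,\phi)$ allows us to substitute infinitesimals for variables
in an element of any presheaf, and maps of $\E$ commute with such
substitutions. We leave restriction along $c[t] \to c$ implicit.

The assignment $R(X,W) = W$ is a presheaf of commutative
$k$-algebras. As for any such presheaf, the $R$-modules in $\E$ form a
symmetric monoidal closed $k$-linear category with finite biproducts.
The unit is $R$, and $\otimes$ and $\oplus$ are computed stagewise. We
write $N \multimap M$ for the internal hom. If $R^{(S)}$ is the free
module on $S \in \E$, then $R^{(S)} \multimap M$ is the
exponential~$M^S$.

\begin{Defn}
  An $R$-module $M$ is \emph{Euclidean} if, for each stage $c$, the map
  \begin{equation}\label{eq:KL}
    M(c) \times M(c) \to M(c[t]), \qquad (a,b) \mapsto a + tb
  \end{equation}
  is bijective. We write $\V$ for the category of Euclidean modules
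  and $R$-linear maps, and $U \colon \V \to \E$ for the forgetful
  functor.
\end{Defn}

This is the Kock--Lawvere axiom. It allows us to compare coefficients
of $t$, and doing so requires no subtraction.

\begin{Lemma}\label{lem:closed}
  $\V$ contains $R$, is closed under tensor products and finite
  biproducts, and contains $N \multimap M$ for each $M \in \V$ and
  each $R$-module $N$. So $\V$ is a symmetric monoidal closed
  $k$-linear category with finite biproducts.
\end{Lemma}

\begin{proof}
  For $c = (X,W)$, the map~\eqref{eq:KL} is the canonical map
  $W[t] \otimes_W M(c) \to M(c[t])$. Extension of scalars preserves
  the unit, tensor products and finite biproducts, which proves the
  first two claims.

  The presheaf $\mathbb D$ represented by $(1,W_1)$ is the subpresheaf
  of infinitesimals in $R$, and $M^{\mathbb D}(c) = M(c[t])$
  by~\eqref{eq:product}. So~\eqref{eq:KL} is the component at $c$ of
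  $j \multimap M$, where $j \colon R^{(\mathbb D)} \to R \oplus R$
  sends a generator $d$ to $(1,d)$. If $j \multimap M$ is invertible,
  then so is
  $j \multimap (N \multimap M) \cong N \multimap (j \multimap M)$.
\end{proof}

\subsection{The modality}

The next argument is the usual one for an exponential ideal, as
in~\cite{Day}.

\begin{Lemma}\label{lem:free}
  $U$ has a strong symmetric monoidal left adjoint $F$, whose unit we
  write as $s \mapsto [s]$. For $N,P \in \V$, evaluation at elements
  $[s] \otimes v$ gives a bijection between maps $FS \otimes N \to P$
  of $\V$ and maps $S \times N \to P$ of $\E$ which are $R$-linear in
  the second variable.
\end{Lemma}

\begin{proof}
  Euclidean modules are the algebras for an equational theory with one
  sort for each stage: to the theory of $R$-modules, add operations
  and equations providing an inverse to each map~\eqref{eq:KL}. The
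  homomorphisms are the $R$-linear maps. We may therefore define $FS$
  by generators $[s]$, one for each element of $S$, and relations
  saying that $s \mapsto [s]$ commutes with restriction.

  As $N \multimap P$ is Euclidean, we have
  $\V(FS \otimes N, P) \cong \E(S, U(N \multimap P))$, which is the
  stated bijection. The same maps $S \times N \to P$ also correspond
  to $R$-linear maps $N \to P^S$, and $P^S$ is Euclidean too. Hence
  \[
    \V(FS \otimes FS', P) \cong \V(FS', P^S) \cong \E(S \times S', UP)
    \cong \V(F(S \times S'), P).
  \]
  This says that the natural map $F(S \times S') \to FS \otimes FS'$
  with $[(s,s')] \mapsto [s] \otimes [s']$ is invertible. So is the
  map $F1 \to R$ with $[*] \mapsto 1$, since $R = R^{(1)}$ is
  Euclidean. These maps respect the associativity, unit and symmetry
  constraints, as they do so on generators.
\end{proof}

By Proposition~\ref{prop:benton}, ${!} = FU$ is a monoidal coalgebra
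modality on $\V$. By construction, it satisfies
\begin{equation}\label{eq:structure}
  \begin{gathered}
    ({!}f)[x] = [fx], \qquad \varepsilon[x] = x, \qquad \delta[x] = [[x]],\\
    e[x] = 1, \qquad \Delta[x] = [x] \otimes [x].
  \end{gathered}
\end{equation}
To obtain a deriving transformation, we will differentiate the map
$x \mapsto [x]$.

\begin{Lemma}\label{lem:derivative}
  Let $M,N \in \V$, and let $f \colon M \to N$ be a map of $\E$. There
  is a unique map $f' \colon M \times M \to N$ of $\E$ such that
  \begin{equation}\label{eq:derivative}
    f(x + dv) = f(x) + d\,f'(x,v)
  \end{equation}
  for all stages $c = (X,W)$, all $x,v \in M(c)$ and all
  infinitesimals $d \in W$. It is $R$-linear in its second variable.
\end{Lemma}

\begin{proof}
  At stage $c[t]$ we have $f(x + tv) = a + tb$ for unique
  $a,b \in N(c)$, and substituting $t \mapsto 0$ shows $a = f(x)$. We
  are forced to put $f'(x,v) = b$. This is natural in $c$
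  because~\eqref{eq:KL} is, and substituting $t \mapsto d$
  gives~\eqref{eq:derivative}.

  If $r \in W$ is in $k$ or is infinitesimal, then $rt$ is
  infinitesimal. So
  \[
    f(x) + t\,f'(x,rv) = f(x + rtv) = f(x) + rt\,f'(x,v),
  \]
  whence $f'(x,rv) = rf'(x,v)$. Next, $f'(x + tv, w) = f'(x,w) + tb'$
  for some $b' \in N(c)$, again by substituting $t \mapsto 0$. As
  $t^2 = 0$, it follows that
  \begin{align*}
    f(x + tv + tw) &= f(x + tv) + t\,f'(x + tv, w)\\
    &= f(x) + t\bigl(f'(x,v) + f'(x,w)\bigr),
  \end{align*}
  whence $f'(x,v+w) = f'(x,v) + f'(x,w)$. This proves linearity, as
  $W$ is additively generated by $k$ and the infinitesimals.
\end{proof}

\begin{Prop}\label{prop:modality}
  The comonad $!$ is a monoidal differential modality on $\V$.
\end{Prop}

\begin{proof}
  Apply Lemma~\ref{lem:derivative} to the unit $M \to {!}M$, and write
  $[x;v]$ for its derivative, so that
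  \begin{equation}\label{eq:master}
    [x + dv] = [x] + d\,[x;v]
  \end{equation}
  for every infinitesimal $d$. By Lemma~\ref{lem:free}, there is a
  unique $\dd \colon {!}M \otimes M \to {!}M$ in $\V$ with
  $\dd([x] \otimes v) = [x;v]$. By the same lemma, it suffices to
  check the axioms on elements $[x] \otimes v$ and
  $[x] \otimes u \otimes v$.

  Take $d$ to be a fresh variable $t$, and apply to~\eqref{eq:master}
  the $R$-linear maps ${!}f$, $\varepsilon$, $\Delta$ and $\delta$,
  where $f$ is any map of $\V$ with domain $M$.
  By~\eqref{eq:structure} and~\eqref{eq:master} we get
  \begin{align*}
    [fx] + t\,({!}f)[x;v] &= [fx + t\,fv] = [fx] + t\,[fx;fv],\\
    x + t\,\varepsilon[x;v] &= x + tv,\\
    [x] \otimes [x] + t\,\Delta[x;v] &= [x + tv] \otimes [x + tv]\\
    &= [x] \otimes [x] + t\bigl([x] \otimes [x;v] + [x;v] \otimes [x]\bigr),\\
    [[x]] + t\,\delta[x;v] &= \bigl[[x] + t\,[x;v]\bigr]
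    = [[x]] + t\,\dd\bigl([[x]] \otimes [x;v]\bigr).
  \end{align*}
  Comparing coefficients of $t$ gives, in order, the naturality of
  $\dd$ and the linear, product and chain rules. Finally, with two
  fresh variables $s$ and $t$,
  \begin{align*}
    [x + su + tv] &= [x + su] + t\,\dd([x + su] \otimes v)\\
    &= [x] + s\,[x;u] + t\,[x;v] + st\,\dd([x;u] \otimes v).
  \end{align*}
  Expanding in the other order gives $\dd([x;v] \otimes u)$ as the
  coefficient of $st$. This coefficient is unique, by two uses
  of~\eqref{eq:KL}, and so the interchange rule holds.
\end{proof}

\subsection{The embedding}

It only remains to apply the Yoneda lemma.

\begin{Thm}\label{thm:embedding}
  Let $\A$ be a small cartesian differential category. Then
  $A \mapsto yA = \Cs(\thg,(A,k))$ is a full structure-preserving
  embedding of $\A$ into the co-Kleisli category of the monoidal
  differential modality $!$ on the symmetric monoidal closed
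  $k$-linear category $\V$.
\end{Thm}

\begin{proof}
  The adjunction $F \dashv U$ identifies $\Kl(!)$ with the category of
  Euclidean modules and all maps of $\E$ between them, sending
  $f \colon {!}M \to N$ to $x \mapsto f[x]$. Products are then those
  of $\E$, and the $k$-module structure on homs is pointwise.
  By~\eqref{eq:structure}, the composite~\eqref{eq:kleisli} sends
  $[(x,v)]$ to $f[x;v]$; and $f[x + dv] = f[x] + d\,f[x;v]$
  by~\eqref{eq:master}. So the differential operator of $\Kl(!)$
  becomes the operator $(\thg)'$ of Lemma~\ref{lem:derivative}.

  As $k$ is initial in $\W$, we have $yA(X,W) = W\A(X,A)$, with
  restriction along $(x,\phi)$ given by $a \mapsto \phi a \circ x$.
  This is an $R$-module because $\circ$ is linear in its first
  argument, and it is Euclidean because $W[t] = W \oplus tW$. By the
  Yoneda lemma, $\E(yA,yB) \cong yB(A,k) = \A(A,B)$. So we have a full
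  embedding $y \colon \A \to \Kl(!)$, with $yf = f \circ (\thg)$.

  This functor is $k$-linear on homs, and it preserves finite products
  since these remain products in each $\A_W$. Lastly, $(yf)'$ and
  $y(\D f)$ are maps out of the representable
  $yA \times yA \cong y(A \times A)$, so it suffices to compare them
  at the universal element $(\pi_0,\pi_1)$. There they agree, since
  $f \circ (\pi_0 + t\pi_1) = f\pi_0 + t\,\D f$
  by~\eqref{eq:first-order}.
\end{proof}

\section{The enrichment theorem}
\label{sec:enrichment}

In this section we show that $\kmod^Q$-categories are the same as
$\W$-families, and that Proposition~\ref{prop:family} has a converse.
Together these facts give the enrichment theorem. No smallness is
assumed.

\subsection{The base of enrichment}

We take $Q$ as defined in~\cite[Definition~4.8]{GL}. (It is called
there the \emph{initial} monoidal differential modality. Initiality is
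established in~\cite{GL25}, and is used neither in~\cite{GL} nor
here.) Thus $QM = \bigoplus_{x_0 \in M} \mathrm{Sym}(M)$, and
$\spn{x_0, \dots, x_n}$ denotes the product $x_1 \cdots x_n$ in the
summand indexed by $x_0$. For $I \subseteq \{1, \dots, n\}$, let
$\vec x_I$ be the list consisting of $x_0$ followed by the $x_i$ with
$i \in I$.

The map $Qf$ applies $f$ to each entry. The counit $\varepsilon$ sends
$\spn{x_0}$ to $x_0$, sends $\spn{x_0,x_1}$ to $x_1$, and sends longer
generators to $0$. The remaining structure is given by
$m_I(1) = \spn 1$ and
\begin{gather*}
  \delta\spn{x_0, \dots, x_n} = \sum_{\{I_1, \dots, I_r\}}
  \spn{\spn{x_0}, \spn{\vec x_{I_1}}, \dots, \spn{\vec x_{I_r}}},\\
  m_\otimes(\spn{x_0, \dots, x_n} \otimes \spn{y_0, \dots, y_p})
  = \sum_\theta \spn{x_0 \otimes y_0, \vec z_\theta}.
\end{gather*}
The first sum is over partitions of $\{1, \dots, n\}$ into non-empty
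blocks. The second is over partial bijections $\theta$ between
$\{1, \dots, n\}$ and $\{1, \dots, p\}$, where $\vec z_\theta$ lists
$x_i \otimes y_j$ for each matched pair $(i,j)$, together with
$x_i \otimes y_0$ and $x_0 \otimes y_j$ for the unmatched $i$ and $j$.

Written out for the skew monoidal category $\kmod^Q$, the definitions
of~\cite[\S5]{GL} read as follows.

\begin{Defn}\label{def:enriched}
  A \emph{$\kmod^Q$-category} consists of objects, $k$-modules
  $\A(X,Y)$, elements $1_X \in \A(X,X)$ and $k$-linear maps
  $m \colon \A(Y,Z) \otimes Q\A(X,Y) \to \A(X,Z)$ satisfying
  \begin{gather*}
    m(1_Y \otimes q) = \varepsilon q, \qquad m(g \otimes \spn{1_X}) = g,\\
    m\bigl(m(h \otimes p) \otimes q\bigr)
    = m\bigl(h \otimes (Qm)\,m_\otimes(p \otimes \delta q)\bigr).
  \end{gather*}
  A \emph{$\kmod^Q$-linear map} $A \to B$ is a family of $k$-linear
  maps $g_X \colon \A(X,A) \to \A(X,B)$ with
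  $g_X\,m(f \otimes q) = m(g_Yf \otimes q)$ for all $f \in \A(Y,A)$
  and $q \in Q\A(X,Y)$. We call $\A$ \emph{cartesian} if it has an
  object $1$ with every $\A(X,1)$ zero and, for all $A$ and $B$, a
  span $A \leftarrow A \times B \to B$ of $\kmod^Q$-linear maps whose
  components are product diagrams.
\end{Defn}

\subsection{Enriched categories as families}

Any $x \in WM$ can be written as $x_0 + \sum_{i=1}^n d_ix_i$ with each
$x_i \in M$ and each $d_i$ infinitesimal. Put
$d^I = \prod_{i \in I} d_i$, and define
\begin{equation}\label{eq:bracket}
  [x] = \sum_{I \subseteq \{1, \dots, n\}} d^I\spn{\vec x_I} \ \in\ WQM.
\end{equation}
This is the product $\prod_i(1 + d_ix_i)$ in the copy of
$W\mathrm{Sym}(M)$ indexed by $x_0$. It depends only on $x$, because
$(1 + t^Ja)(1 + t^Jb) = 1 + t^J(a + b)$ for $J \neq \emptyset$. It
follows that $x \mapsto [x]$ is natural in $W \in \W$. Note that
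$\spn{x_0, \dots, x_n}$ is the coefficient of $t_1 \cdots t_n$ in
$[x_0 + \sum_i t_ix_i]$.

The following lemma is analogous to the classification of polynomial
laws by divided powers~\cite{Roby}.

\begin{Lemma}\label{lem:laws}
  The assignment $f \mapsto f[\thg]$ is a $k$-linear bijection from
  $k$-linear maps $QM \to N$ to families of functions $WM \to WN$
  natural in $W \in \W$.
\end{Lemma}

\begin{proof}
  Injectivity follows from the last observation. Given a natural
  family $g$, let $g_n(x_0, \dots, x_n)$ be the coefficient of
  $t_1 \cdots t_n$ in $g(x_0 + \sum_i t_ix_i)$. Substituting $0$ for
  the variables outside $I$ shows that the coefficient of $t^I$ in the
  same element is $g_{|I|}(\vec x_I)$. Substituting arbitrary
  infinitesimals now gives
  \begin{equation}\label{eq:expand}
    \textstyle g(x_0 + \sum_i d_ix_i) = \sum_I d^I g_{|I|}(\vec x_I).
  \end{equation}
  Take for $(d_i)$ a permutation of $(t_1, \dots, t_n)$, then
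  $(t_1, \dots, t_{n-1}, \lambda t_n)$, then $(t_1, \dots, t_n, t_n)$,
  and compare coefficients of $t_1 \cdots t_n$. We find that $g_n$ is
  symmetric in its last $n$ arguments, and homogeneous and additive in
  each of them. So
  $f\spn{x_0, \dots, x_n} = g_n(x_0, \dots, x_n)$ defines a $k$-linear
  map, and~\eqref{eq:expand} says that $g = f[\thg]$.
\end{proof}

\begin{Lemma}\label{lem:Q}
  Let $x \in WM$ and $y \in WN$, and take tensors of elements over
  $W$. Then
  \[
    (Qf)[x] = [fx], \quad \varepsilon[x] = x, \quad \delta[x] = [[x]],
    \quad m_\otimes([x] \otimes [y]) = [x \otimes y].
  \]
\end{Lemma}

\begin{proof}
  The first two equations are immediate from~\eqref{eq:bracket}. For
  the others, we may assume by naturality that
  $x = x_0 + \sum_i s_ix_i$ and $y = y_0 + \sum_j t_jy_j$, with all
  variables distinct. As
  $[x] = \spn{x_0} + \sum_{I \neq \emptyset} s^I\spn{\vec x_I}$, the
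  coefficient of $s^I$ in $[[x]]$ has one term for each partition of
  $I$, and equals $\delta\spn{\vec x_I}$. Likewise, the coefficient of
  $s^It^J$ in $[x \otimes y]$ has one term for each factorisation of
  $s^It^J$ into monomials $s_it_j$, $s_i$ and $t_j$. These
  factorisations are the partial bijections between $I$ and $J$, and
  the coefficient equals
  $m_\otimes(\spn{\vec x_I} \otimes \spn{\vec y_J})$.
\end{proof}

By using disjoint sets of variables, we see that the coefficients of
elements $[x] \otimes [y]$ span $QM \otimes QN$, and likewise for more
factors. So equations between linear maps can be tested on such
elements. In particular, Lemma~\ref{lem:Q} and the equation
$m_I(1) = [1]$ make the monoidal comonad axioms for $Q$ immediate.

\begin{Prop}\label{prop:enriched}
  The formula $g \circ x = m(g \otimes [x])$ gives a bijection between
  $\kmod^Q$-categories and $\W$-families. It identifies
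  $\kmod^Q$-linear maps with linear maps, and cartesian categories
  with cartesian families.
\end{Prop}

\begin{proof}
  By Lemma~\ref{lem:laws}, the maps $m$ correspond to operations
  $\circ$ which are natural in $W$ and $W$-linear in the first
  argument. Test the axioms of Definition~\ref{def:enriched} at
  $p = [g]$ and $q = [x]$. By Lemma~\ref{lem:Q} we have
  $\varepsilon[x] = x$ and
  \[
    (Qm)\,m_\otimes([g] \otimes \delta[x]) = (Qm)[g \otimes [x]] = [g \circ x].
  \]
  So the three axioms become $1 \circ x = x$, $g \circ 1 = g$ and
  $(h \circ g) \circ x = h \circ (g \circ x)$.

  In the same way, the condition on a $\kmod^Q$-linear map becomes
  $g_X(f \circ x) = (g_Yf) \circ x$. Taking $f = 1_A$ gives
  $g_Xx = g \circ x$ for all $x \in W\A(X,A)$, where $g = g_A(1_A)$.
  Thus $g$ is linear and determines the $g_X$. Conversely, for linear
  $g$, the maps $g \circ (\thg)$ satisfy the condition by
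  associativity. The last claim follows, since products of $k$-modules
  are detected on underlying sets.
\end{proof}

\subsection{Cartesian families}

We can now complete the proof.

\begin{Thm}\label{thm:enrichment}
  Propositions~\ref{prop:family} and~\ref{prop:enriched} give a
  bijection between cartesian differential categories and cartesian
  $\kmod^Q$-categories. Under it, a map is $\D$-linear if and only if
  it is $\kmod^Q$-linear.
\end{Thm}

\begin{proof}
  By Proposition~\ref{prop:enriched}, we may work with cartesian
  $\W$-families. If $\A$ is one, then $\A_k$ is cartesian
  left-$k$-linear. For $f \colon A \to B$ in $\A_k$, the constant term
  of $f \circ (\pi_0 + t\pi_1)$ is $f\pi_0$, and we define $\D f$ to
  be the coefficient of $t$. Substituting an infinitesimal $d \in W$
  for $t$, and precomposing with a map $(x,v)$ of $\A_W$, gives
  \begin{equation}\label{eq:taylor1}
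    f \circ (x + dv) = f \circ x + d\,\bigl(\D f \circ (x,v)\bigr).
  \end{equation}
  For maps $x,u,v,w$ of $\A_k$, repeated use of this on
  $(x + su) + t(v + sw)$ gives
  \begin{multline}\label{eq:taylor2}
    f \circ (x + su + tv + stw)\\
    = fx + s\,\D f(x,u) + t\,\D f(x,v) + st\,\D\D f(x,v,u,w).
  \end{multline}

  We check the axioms of Definition~\ref{def:cdc}. Axiom (i) holds
  because $\circ$ is linear in its first argument. Every linear $g$
  has $\D g = g\pi_1$, which gives (iii) and (iv). Axiom (v) follows
  on expanding
  $(gf) \circ (\pi_0 + t\pi_1) = g \circ (f\pi_0 + t\,\D f)$
  by~\eqref{eq:taylor1}. In (ii), homogeneity is the case
  $d = \lambda t$ of~\eqref{eq:taylor1}, and additivity follows on
  substituting $s \mapsto t$ in~\eqref{eq:taylor2}. For (vi), put
  $u = 0$ in~\eqref{eq:taylor2}, and compare with the following
  consequence of~\eqref{eq:taylor1} and $t^2 = 0$:
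  \begin{align*}
    f \circ (x + tv + stw) &= f \circ (x + tv) + st\,\bigl(\D f \circ (x + tv, w)\bigr)\\
    &= fx + t\,\D f(x,v) + st\,\D f(x,w).
  \end{align*}
  For (vii), put $w = 0$ in~\eqref{eq:taylor2} and exchange $s$ with
  $t$.

  So $(\A_k,\D)$ is a cartesian differential category. If the family
  came from Proposition~\ref{prop:family}, then we have recovered the
  original $\D$, by~\eqref{eq:first-order}. On the other hand, any
  cartesian family is determined by $(\A_k,\D)$. Indeed,
  by~\eqref{eq:taylor1} with $d = t$ and linearity in the first
  argument, composition in $\A_{W[t]}$ is determined by $\D$ and
  composition in $\A_W$. The two constructions are therefore mutually
  inverse.

  We have seen that linear maps are $\D$-linear. Conversely, suppose
  $\D g = g\pi_1$. Then $gv = \D g(0,v)$ is $k$-linear in $v$ by (ii),
  and~\eqref{eq:taylor1} gives
  $g \circ (x + tv) = g \circ x + t\,(g \circ v)$. By induction on the
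  number of variables, $g \circ (\thg)$ acts coefficientwise, and so
  $g$ is linear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benton}
\textsc{Benton, P.~N.}
A mixed linear and non-linear logic: proofs, terms and models.
In \emph{Computer Science Logic 1994}, Lecture Notes in Comput. Sci. 933, Springer, 1995, 121--135.

\bibitem{BS}
\textsc{Bertram, W., and Souvay, A.}
A general construction of Weil functors. arXiv:1111.2463.

\bibitem{BCS06}
\textsc{Blute, R.~F., Cockett, J.~R.~B., and Seely, R.~A.~G.}
Differential categories.
\emph{Math. Structures Comput. Sci. 16} (2006), 1049--1083.

\bibitem{BCS09}
\textsc{Blute, R.~F., Cockett, J.~R.~B., and Seely, R.~A.~G.}
Cartesian differential categories.
\emph{Theory Appl. Categ. 22} (2009), 622--672.

\bibitem{BCS15}
\textsc{Blute, R.~F., Cockett, J.~R.~B., and Seely, R.~A.~G.}
Cartesian differential storage categories.
\emph{Theory Appl. Categ. 30} (2015), 620--686.

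\bibitem{CC}
\textsc{Cockett, J.~R.~B., and Cruttwell, G.~S.~H.}
Differential structure, tangent structure, and SDG.
\emph{Appl. Categ. Structures 22} (2014), 331--417.

\bibitem{CS}
\textsc{Cockett, J.~R.~B., and Seely, R.~A.~G.}
The Fa\`a di Bruno construction.
\emph{Theory Appl. Categ. 25} (2011), 394--425.

\bibitem{Day}
\textsc{Day, B.}
A reflection theorem for closed categories.
\emph{J. Pure Appl. Algebra 2} (1972), 1--11.

\bibitem{Dubuc}
\textsc{Dubuc, E.~J.}
Sur les mod\`eles de la g\'eom\'etrie diff\'erentielle synth\'etique.
\emph{Cahiers Topologie G\'eom. Diff\'erentielle 20} (1979), 231--279.

\bibitem{Garner}
\textsc{Garner, R.}
An embedding theorem for tangent categories.
\emph{Adv. Math. 323} (2018), 668--687.

\bibitem{GL}
\textsc{Garner, R., and Lemay, J.-S.~P.}
Cartesian differential categories as skew enriched categories.
\emph{Appl. Categ. Structures 29} (2021), 1099--1150. arXiv:2002.02554.

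\bibitem{GL25}
\textsc{Garner, R., and Lemay, J.-S.~P.}
Free differential modalities. arXiv:2508.14320.

\bibitem{Kelly}
\textsc{Kelly, G.~M.}
Doctrinal adjunction.
In \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{Kock}
\textsc{Kock, A.}
\emph{Synthetic Differential Geometry}. Cambridge University Press, 1981.

\bibitem{Leung}
\textsc{Leung, P.}
Classifying tangent structures using Weil algebras.
\emph{Theory Appl. Categ. 32} (2017), 286--337.

\bibitem{MGL}
\textsc{MacAdam, B., Gallagher, J., and Lucyshyn-Wright, R.}
Scalars in a tangent category. Talk at SYCO 4, 2019.
\url{https://www.cl.cam.ac.uk/events/syco/4/slides/MacAdam.pdf}.

\bibitem{Roby}
\textsc{Roby, N.}
Lois polynomes et lois formelles en th\'eorie des modules.
\emph{Ann. Sci. \'Ecole Norm. Sup. 80} (1963), 213--348.

\end{thebibliography}
\end{document}
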